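\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\rk}{\operatorname{rk}}

\title{Mediangle graphs and non-positive curvature: the Tits alternative, rapid decay, and a local-to-global theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every group acting geometrically on a mediangle graph satisfies the strong Tits alternative and has rapid decay. To do so, we extend the theorems of Sageev--Wise and Chatterji--Ruane from finite-dimensional CAT(0) cube complexes to arbitrary spaces with walls of finite VC-dimension. We also characterise mediangle graphs by simple connectivity together with a condition on triples of edges at a vertex. With this criterion we construct a mediangle Cayley graph whose cell complex has no invariant polyhedral CAT(0) metric, and another for which the parallel wall theorem fails. These results answer three questions of Genevois, the one on CAT(0) structures in its equivariant form.
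\end{abstract}

\tableofcontents

\section{Introduction}

Mediangle graphs were introduced by Genevois \cite{Gen22} as a geometry containing both the Cayley graphs of Coxeter groups and the (quasi-)median graphs. Their hyperplanes give uniform proofs of several theorems on Coxeter groups and graph products. The last section of \cite{Gen22} asks whether these graphs support a theory of non-positive curvature in their own right. Three of the problems raised there are the following. Do groups acting on mediangle graphs satisfy a Tits alternative? Is there a local-to-global criterion to recognise these graphs? Do they carry contractible, or even CAT(0), cell structures?

Chepoi, Genevois and Knauer \cite{CGK} constructed a contractible cell structure and deduced that a group acting geometrically (that is, properly and cocompactly) on a mediangle graph is of type $F_\infty$. This article deals with the remaining problems. The \emph{rank} $\rk(X)$ of a mediangle graph $X$ is the largest number of edges at a vertex that pairwise span convex even cycles. It is at most the maximal degree of $X$.

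\begin{thm}\label{thm:Main}
Let $G$ be a group acting geometrically on a mediangle graph $X$. Every subgroup of $G$ either contains a non-abelian free group or is virtually $\Z^k$ for some $k\leq \rk(X)$. Moreover, $G$ has the rapid decay property.
\end{thm}

For Coxeter groups, the two conclusions can be found in \cite{NV} and \cite{Fendler}, and for median graphs in \cite{SW} and \cite{CR}. The second case contains the first, because Coxeter groups act properly on finite-dimensional CAT(0) cube complexes \cite{NR}. The proof of this last fact uses the linear representation of a Coxeter group, which has no analogue for mediangle graphs. We therefore work with another notion of dimension.

\paragraph{VC-dimension.} A subset of a space with walls \emph{shatters} $n$ given walls if it meets all the $2^n$ intersections obtained by choosing one side of each wall. The \emph{Vapnik--Chervonenkis (VC) dimension} of the space is the largest number of walls that it shatters. For the vertex-set of a CAT(0) cube complex, this is the usual dimension. In general, it can be much smaller than the dimension of the dual cube complex. A cycle of length $2n\geq 4$ has VC-dimension two, whereas its dual complex is an $n$-cube.

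\begin{thm}\label{thm:VC}
Let $G$ act on a space with walls of finite VC-dimension $\delta$. Assume that the subgroups of $G$ with bounded orbits are finite and of bounded order. Then every subgroup of $G$ either contains a non-abelian free group or is virtually $\Z^k$ for some $k\leq\delta$. Moreover, $G$ has rapid decay with respect to the length $g\mapsto d(o,go)$, for any basepoint $o$.
\end{thm}

No cocompactness is assumed, and the dual cube complex may be infinite-dimensional. We show that the VC-dimension of a mediangle graph is at most its rank, so Theorem~\ref{thm:VC} applies to every mediangle graph of finite rank.

\paragraph{From local to global.} Consider a graph with a family of even cycles, called polygons, subject to the elementary local conditions of Definition~\ref{def:Polygonal}. Given three edges at a vertex, one can try to complete them into the boundary of a three-dimensional cell by attaching polygons one at a time, each step being forced. The \emph{cube condition} requires the outcome to be the same whichever edge one starts from; see Definition~\ref{def:Cube}. When all the polygons are squares, this is the three-dimensional part of Gromov's link condition.

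\begin{thm}\label{thm:LTG}
Let $(X,\mathcal P)$ be a polygonal graph. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ is mediangle and $\mathcal P$ is the set of its convex even cycles;
\item[(ii)] the cube condition holds, and filling in the $3$-cycles and the polygons of $X$ produces a simply connected complex.
\end{itemize}
\end{thm}

This answers \cite[Question~7.8]{Gen22}. The cube condition makes no reference to distances, and for a Cayley graph it is a property of the presentation. The attaching process has no a priori bound on its length, but it often stops after a few steps. We use this to construct two examples.

\begin{thm}\label{thm:Examples}
\leavevmode
\begin{itemize}
\item[(i)] The Cayley graph of $\langle a,b,c\mid a^4,\ c^4,\ (cb)^3,\ aba^{-1}bc^{-1}b\rangle$ is mediangle, and its cell complex is two-dimensional. This complex has no CAT(0) metric that is invariant under a finite-index subgroup and makes the cells convex Euclidean or hyperbolic polygons.
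\item[(ii)] Some finitely presented group has a locally finite mediangle Cayley graph in which a vertex can be arbitrarily far from a hyperplane without being separated from it by another hyperplane. The language of geodesics of this Cayley graph is not regular.
\end{itemize}
\end{thm}

Assertion (i) gives a negative answer to the equivariant form of the CAT(0) part of \cite[Question~7.1]{Gen22}. It applies both to the cells of \cite{CGK} and to those proposed in \cite{Gen22}. Assertion (ii) shows that the parallel wall theorem and the regularity of geodesics, which hold for Coxeter groups \cite{BH}, do not follow from mediangle geometry and cocompactness. These properties are studied for related classes in \cite{DHT,Howarth,KT}. So the theorems of Moussong and of Brink--Howlett both fail in the generality of Theorem~\ref{thm:Main}.

\paragraph{Origin of the methods.} The use of the Algebraic Torus Theorem in an induction on wall stabilisers is due to Sageev and Wise \cite{SW}. They induct on the dimension of the cube complex, and we replace it by an invariant of subgroups that we call depth. Our proof of rapid decay counts medians, as in \cite{CR,Sapir}. The Sauer--Shelah lemma only gives a bound in terms of the longest side of a triangle, and a squaring argument shows that this suffices. The bound on the VC-dimension rests on \cite{CGK}, and on the relation between rank and VC-dimension in complexes of oriented matroids, for which see \cite{CKP}. The cube condition comes from Dehornoy's theory of subword reversing \cite{Garside}. The passage from paths to geodesics is modelled on Tits' solution of the word problem in Coxeter groups \cite{Tits}. The second example uses deterministic Wang tiles, whose connection with square complexes goes back to \cite{KP}.

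\paragraph{Organisation of the article.} Section~\ref{section:Basic} collects definitions and known facts. Theorem~\ref{thm:VC} is proved in Section~\ref{section:VC}, and Theorem~\ref{thm:Main} in Section~\ref{section:Mediangle}. Sections~\ref{section:LTG} and~\ref{section:Examples}, which are independent of the previous two, contain the proofs of Theorems~\ref{thm:LTG} and~\ref{thm:Examples}. Section~\ref{section:Conclusion} records what remains open.

\section{Basic definitions}\label{section:Basic}

Graphs are simplicial and connected, and a \emph{clique} is a maximal complete subgraph. The interval $I(x,y)$ is the union of the geodesics between $x$ and $y$. A subgraph $Y$ is \emph{gated} if every vertex $x$ has a \emph{projection} $x'\in Y$ lying in $I(x,y)$ for all $y\in Y$. An oriented edge points \emph{towards} (resp.\ \emph{away from}) a vertex $z$ if the distance to $z$ decreases (resp.\ increases) along it. A path does so if all its edges do.

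\begin{definition}[\cite{Gen22}]
A graph is \emph{mediangle} if:
\begin{itemize}
\item it has no induced $K_4^-$ (a complete graph on four vertices minus an edge);
\item two distinct convex even cycles share at most one edge;
\item (triangle condition) two adjacent vertices at the same distance from a vertex $z$ have a common neighbour closer to $z$;
\item (cycle condition) two distinct edges issued from a vertex $v$ and pointing towards a vertex $z$ lie in a convex even cycle, whose two halves issued from $v$ point towards $z$.
\end{itemize}
\end{definition}

A \emph{hyperplane} is a class of edges for the equivalence relation generated by lying in a common $3$-cycle and by being opposite in a convex even cycle. The components left after removing its edges are its \emph{sectors}. A \emph{flip} of a path replaces one half of a convex even cycle by the other half. We use the following properties of mediangle graphs. Numbers refer to \cite{Gen22}.

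\begin{itemize}
\item[(M1)] A path is a geodesic if and only if it crosses each hyperplane at most once. Each clique of a hyperplane has exactly one vertex in each sector (Theorem~3.9).
\item[(M2)] Two geodesics with the same endpoints are related by flips. Any path can be made geodesic by flips, by removing backtracks, and by replacing two sides of a $3$-cycle with the third (Lemmas~3.3 and~3.4).
\item[(M3)] A convex even cycle of length $>4$ is gated and has no edge in a $3$-cycle (Theorem~3.5 and Proposition~3.7). A convex $4$-cycle lies in a gated product of two cliques, all of whose induced $4$-cycles are convex (Lemmas~3.6 and~3.11, and \cite[Section~2.4]{Gen24}).
\item[(M4)] A connected subgraph is gated if it contains every $3$-cycle of which it contains an edge, and every convex even cycle of which it contains two consecutive edges (Proposition~6.5). A hyperplane with an edge in a gated subgraph does not separate any vertex from its projection (Lemma~3.17).
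\end{itemize}
By (M1), any union of sectors of a given hyperplane is convex. Also, if $uv$ is an edge, then the sector of its hyperplane containing $u$ is $\{z\mid d(z,u)<d(z,v)\}$. A convex subgraph of a mediangle graph is mediangle, and this formula shows that its sectors are the non-trivial traces of the ambient sectors.

A \emph{space with walls} is a set $X$ with a family of partitions into two non-empty \emph{halfspaces}, such that the number $d(x,y)$ of walls separating any two points is finite. It maps equivariantly into its \emph{dual median graph} $\widehat X$, the one-skeleton of a CAT(0) cube complex, by a map that preserves distances \cite{CN,Nica}. The median of three points of $X$ is the vertex of $\widehat X$ lying on the majority side of every wall.

\section{Spaces with walls of finite VC-dimension}\label{section:VC}

In this section, $G$ acts on a space with walls $X$ of VC-dimension $\delta<\infty$, and every subgroup with bounded orbits has order at most $N$. In particular, the vertex-stabilisers of $\widehat X$ have order at most $N$. We fix $o\in X$ and write $B(r)=\{g\in G\mid d(o,go)\leq r\}$. Theorem~\ref{thm:VC} is the combination of Propositions~\ref{prop:RD} and~\ref{prop:Tits}.

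\subsection{Rapid decay}

For a finitely supported function $f$ on $G$, let $\|f\|$ be the norm of convolution by $f$ on $\ell^2(G)$. Rapid decay is the following statement.

\begin{prop}\label{prop:RD}
There is a constant $C$ such that $\|f\|\leq C(r+1)^{3\delta/2}\|f\|_2$ for every $f$ with finite support contained in $B(r)$.
\end{prop}

We first treat the case of two functions supported in the same ball.

\begin{lemma}\label{lem:SameBall}
Set $P(r)=(N(2r+1)^\delta)^{3/2}$. If $f_1,f_2\geq 0$ have finite supports contained in $B(r)$, then $\|f_1*f_2\|_2\leq P(r)\|f_1\|_2\|f_2\|_2$.
\end{lemma}

\begin{proof}
For $x,y\in X$, let $M(x,y)\subset\widehat X$ be the set of the medians of $x,y,z$ as $z$ ranges over $X$. Such a median is determined by the position of $z$ relative to the $d(x,y)$ walls separating $x$ from $y$. The Sauer--Shelah lemma \cite{Sauer} therefore gives
\[|M(x,y)|\leq\sum_{i\leq\delta}\binom{d(x,y)}{i}\leq(d(x,y)+1)^\delta.\]
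Let $f_3\geq 0$ have finite support in $B(2r)$. By duality, it suffices to show that
\[T:=\sum_{g_1g_2g_3=1}f_1(g_1)f_2(g_2)f_3(g_3)\leq P(r)\|f_1\|_2\|f_2\|_2\|f_3\|_2.\]
Let $\mathcal M$ be a set of representatives of the $G$-orbits of vertices of $\widehat X$. For $m\in\mathcal M$, define matrices indexed by $G$ by setting $A_i^m(a,b)=f_i(a^{-1}b)$ if $m\in M(ao,bo)$, and $A_i^m(a,b)=0$ otherwise. Every triple with $g_1g_2g_3=1$ can be written as $(a^{-1}b,b^{-1}c,c^{-1}a)$ with the median of $ao,bo,co$ in $\mathcal M$. Hence, in terms of Hilbert--Schmidt norms,
\[T\leq\sum_{m\in\mathcal M}\operatorname{tr}(A_1^mA_2^mA_3^m)\leq\sum_{m\in\mathcal M}\prod_{i=1}^3\|A_i^m\|_{HS}\leq\prod_{i=1}^3\Big(\sum_{m\in\mathcal M}\|A_i^m\|_{HS}^2\Big)^{1/2}.\]
Finally,
\[\sum_{m\in\mathcal M}\|A_i^m\|_{HS}^2=\sum_{g\in G}f_i(g)^2\cdot\#\{(m,a)\in\mathcal M\times G\mid a^{-1}m\in M(o,go)\},\]
which is at most $N(2r+1)^\delta\|f_i\|_2^2$.
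\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:RD}]
At the cost of a factor two, we may replace $f$ by $g\mapsto|f(g)|+|f(g^{-1})|$. So assume that $f$ is non-negative and symmetric. Let $u_k$ be the $\ell^2$-norm of the $2^k$-th convolution power of $f$. Since convolution by $f$ is self-adjoint and the canonical trace is faithful, $\|f\|=\lim u_k^{1/2^k}$. Lemma~\ref{lem:SameBall} gives
\[u_{k+1}\leq P(2^kr)\,u_k^2\leq 2^{3\delta k/2}P(r)\,u_k^2.\]
Consequently,
\[\|f\|\leq\|f\|_2\prod_{k\geq0}\big(2^{3\delta k/2}P(r)\big)^{2^{-k-1}}=2^{3\delta/2}P(r)\|f\|_2.\qedhere\]
\end{proof}

\subsection{The depth of a subgroup}

\begin{definition}
The \emph{depth} of a subgroup $H\leq G$ is the largest $n$ for which there exist $n$ walls that are shattered by every $H$-orbit in $X$.
\end{definition}

We have $\dep(K)\leq\dep(H)\leq\delta$ whenever $K\leq H$. A subgroup $K$ of a finitely generated group $H$ has \emph{codimension one} if the Schreier graph $K\backslash H$ has at least two ends. In the next lemma, the existence of a codimension-one subgroup is classical \cite{NRoller}. What we need is that the depth drops.

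\begin{lemma}\label{lem:Depth}
Every infinite finitely generated subgroup $H\leq G$ has a codimension-one subgroup $K$ with $\dep(K)<\dep(H)$.
\end{lemma}

\begin{proof}
Let $D$ be a halfspace, let $K$ be its stabiliser in $H$, and set $A_D=\{Kh\mid ho\in D\}\subset K\backslash H$. Given $x\in X$, exactly one of $ho,hx$ lies in $D$ if and only if $h^{-1}D$ separates $o$ from $x$. Hence:
\begin{itemize}
\item[$(*)$] there are only finitely many cosets $Kh$ such that exactly one of $ho,hx$ lies in $D$.
\end{itemize}
Taking $x=so$ for the generators $s$ of $H$, we see that $A_D$ has finite boundary in the Schreier graph.

We claim that $D$ can be chosen so that $A_D$ and its complement are both infinite. Suppose not. As $H$ is finitely generated, the walls separating two points of $Ho$ fall into finitely many $H$-orbits. Pick a wall in each orbit, and a side $D_i$ of it with $n_i=|A_{D_i}|$ finite. Each point of $Ho$ lies in exactly $n_i$ translates of $D_i$ under $H$. A wall separating $o$ from $ho$ bounds such a translate, which contains $o$ or $ho$. So $d(o,ho)\leq2\sum_i n_i$ for all $h\in H$. This is impossible, since $H$ is infinite.

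For this choice of $D$, the subgroup $K$ has codimension one. By $(*)$, every $H$-orbit meets both $D$ and its complement. So every $H$-orbit contains a $K$-orbit lying in $D$ and a $K$-orbit disjoint from $D$. If $n$ walls are shattered by every $K$-orbit, then these walls and the wall of $D$ are $n+1$ walls shattered by every $H$-orbit.
\end{proof}

\subsection{The Tits alternative}

\begin{prop}\label{prop:Tits}
A subgroup of $G$ with no non-abelian free subgroup is virtually $\Z^k$ for some $k\leq\delta$.
\end{prop}

We need two lemmas. Set $\tau(g)=\lim d(o,g^no)/n$. By a theorem of Haglund \cite{Haglund}, an automorphism of a CAT(0) cube complex of arbitrary dimension either fixes a vertex of the cubical subdivision or translates a combinatorial geodesic of this subdivision. Elements of infinite order in $G$ have unbounded orbits, so they satisfy $\tau\geq1/2$.

\begin{lemma}\label{lem:Polycyclic}
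A virtually polycyclic subgroup $H\leq G$ is virtually $\Z^k$ for some $k\leq\delta$.
\end{lemma}

\begin{proof}
Since $H$ is amenable, $\|\mathbf 1_E\|=|E|$ for every finite $E\subset H$. By Proposition~\ref{prop:RD}, $|H\cap B(r)|$ is bounded by a polynomial in $r$. So $H$ has polynomial growth and is virtually nilpotent. If it were not virtually abelian, it would contain an element of infinite order whose powers have sublinear word length. Such an element has $\tau=0$, which is excluded.

A codimension-one subgroup of $\Z^k$ is isomorphic to $\Z^{k-1}$. By Lemma~\ref{lem:Depth} and induction, every copy of $\Z^k$ in $G$ has depth at least $k$. Hence $k\leq\delta$.
\end{proof}

\begin{lemma}\label{lem:ACC}
Every ascending chain $A_0\leq A_1\leq\cdots$ of finitely generated virtually abelian subgroups of $G$ is eventually constant.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Polycyclic}, we may assume that all the $A_n$ are virtually $\Z^k$ for the same $k$. If $k=0$, their orders are at most $N$. So assume that $k\geq1$.

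Each $A_n$ contains a subgroup $L_n\cong\Z^k$ whose index is bounded in terms of $k$ and $N$. Indeed, the centraliser of a normal finite-index copy of $\Z^k$ has bounded index, because the finite subgroups of $\mathrm{GL}_k(\Z)$ have bounded order. By Schur's theorem, this centraliser has a finite normal subgroup $T$ with quotient $\Z^k$, and $|T|\leq N$. After passing to a subgroup of index at most $N!$, we may assume that $T$ is central. The $N!$-th powers of lifts of a basis of $\Z^k$ then commute, and they generate the required $L_n$.

Being commensurable with $L_0$, each $L_n$ is naturally a lattice in $V=L_0\otimes\mathbb R$. The function $\tau$ is homogeneous, and it is subadditive on commuting elements. So it defines a seminorm on $V$ that agrees with $\tau$ on every $L_n$. The neighbourhood $\{\tau<1/2\}$ of $0$ contains no other point of $L_n$, so the covolumes of the $L_n$ are bounded away from zero. Therefore
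\[[A_n:L_0]=[A_n:L_n]\cdot\frac{\operatorname{covol}(L_0)}{\operatorname{covol}(L_n)}\]
is bounded.
\end{proof}

We use the Algebraic Torus Theorem of Dunwoody and Swenson in the form given in \cite{SW}.

\begin{thm}[\cite{DS}]\label{thm:Torus}
Let $H$ be a finitely generated group with a virtually polycyclic subgroup of codimension one. Then $H$ is virtually polycyclic, or has a non-elementary Fuchsian quotient, or splits non-trivially over a virtually polycyclic subgroup.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:Tits}]
Let $H\leq G$ have no non-abelian free subgroup. We argue by induction on its depth. By Lemma~\ref{lem:ACC}, it suffices to prove the conclusion for the finitely generated subgroups of $H$, whose depths are at most that of $H$. So assume that $H$ is finitely generated and infinite. The subgroup $K$ given by Lemma~\ref{lem:Depth} is finitely generated and virtually abelian by induction, so Theorem~\ref{thm:Torus} applies.

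The Fuchsian case would produce a non-abelian free subgroup. Suppose that $H$ splits over a virtually polycyclic subgroup $C$. Since $H$ has no non-abelian free subgroup, there are two possibilities. The splitting may be an amalgam in which $C$ has index two in both factors. Then $C$ is normal and $H/C$ is infinite dihedral. Otherwise, it is an ascending HNN extension $H=\langle C,t\rangle$ with $tCt^{-1}\leq C$. Then the chain $t^{-n}Ct^n$ is eventually constant by Lemmas~\ref{lem:Polycyclic} and~\ref{lem:ACC}, so $H=C\rtimes\Z$.

In every case $H$ is virtually polycyclic, and Lemma~\ref{lem:Polycyclic} concludes the proof.
\end{proof}

\section{The VC-dimension of a mediangle graph}\label{section:Mediangle}

We regard a mediangle graph $X$ as a space with walls, with one wall $\{S,X\setminus S\}$ for each sector $S$. By (M1), the wall metric lies between the graph metric and twice the graph metric.

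\begin{prop}\label{prop:Rank}
The VC-dimension of a mediangle graph is at most its rank.
\end{prop}

We first reduce to the bipartite case.

\begin{lemma}\label{lem:Bipartite}
If $X$ shatters the walls of the sectors $S_1,\dots,S_n$, then so does some finite convex bipartite subgraph of $X$.
\end{lemma}

\begin{proof}
The convex hull of a finite set $E$ is finite. Indeed, for every hyperplane, a vertex of the hull lies in a sector meeting $E$; only finitely many hyperplanes separate points of $E$; and a vertex is determined by its sectors. So we may replace $X$ by a minimal finite convex subgraph shattering the given walls. Let $J_i$ be the hyperplane delimiting $S_i$. These hyperplanes are pairwise distinct. By the triangle condition, it suffices to show that $X$ has no $3$-cycle.

Suppose that a hyperplane $J$ contains a $3$-cycle. By (M1) and (M3), it has at least three sectors, and every convex even cycle that it crosses is a square. So its sectors are gated, by (M4). If another hyperplane has edges in two sectors of $J$, then it crosses a square together with $J$, and by (M3) it has edges in all the sectors of $J$.

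Assume first that $J$ is none of the $J_i$. If $J_i$ is contained in a sector $A$ of $J$, then the connected set $X\setminus A$ lies on one side of the wall of $S_i$. If another $J_j$ were contained in a different sector, one side of the $i$-th wall and one side of the $j$-th wall would cover $X$. This is impossible for shattered walls. Hence some sector $A$ of $J$ contains an edge of every $J_i$. By (M4), projecting to $A$ does not change the position of a vertex relative to the $S_i$. So $A$ shatters our walls, which contradicts minimality.

Assume now that $J=J_1$, say. For $i>1$, each of the convex sets $S_1$ and $X\setminus S_1$ meets both $S_i$ and its complement. So $J_i$ has edges in two sectors of $J$, hence in all of them. Let $A\neq S_1$ be a sector of $J$. Projecting as before, we see that $S_1$ and $A$ each shatter the walls of $S_2,\dots,S_n$. So the proper convex subgraph spanned by $S_1\cup A$ shatters all $n$ walls, again a contradiction.
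\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Rank}]
By Lemma~\ref{lem:Bipartite}, we may assume that $X$ is finite and bipartite and shatters the hyperplanes $J_1,\dots,J_n$. By \cite[Theorem~2]{CGK}, $X$ is the tope graph of a complex of oriented matroids. Thus there is a set $\mathcal L$ of vectors with entries in $\{+,-,0\}$, indexed by the hyperplanes, whose members without zero entries are the vertices of $X$. We use the following properties of $\mathcal L$; see \cite[Section~3.1]{CGK}.
\begin{itemize}
\item If $U,V\in\mathcal L$, then $U\circ V\in\mathcal L$, where $U\circ V$ is obtained from $U$ by replacing its zero entries with those of $V$.
\item If $U,V\in\mathcal L$ have opposite non-zero signs at $J$, then some member of $\mathcal L$ vanishes at $J$ and agrees with $U\circ V$ wherever $U$ and $V$ do not have opposite non-zero signs.
\item For $U\in\mathcal L$, the \emph{face} $U\circ\mathcal L$ is an oriented matroid. Its vertices span a subgraph equal to $I(v,\bar v)$ for any of its vertices $v$ and a suitable antipode $\bar v$.
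\end{itemize}
By the second property and induction on $k$, every sign pattern on $J_1,\dots,J_n$ that vanishes exactly on $J_1,\dots,J_k$ is realised in $\mathcal L$. Choose such a vector $U_k$ for each $0\leq k\leq n$. Then
\[U_n,\quad U_n\circ U_{n-1},\quad\dots,\quad U_n\circ\cdots\circ U_0\]
is a strictly increasing chain, so the face of $U_n$ has rank at least $n$. In the tope graph of an oriented matroid, every degree is at least the rank \cite[Chapter~4]{OM}. So a vertex $v$ of this face has at least $n$ edges in it. They all point towards $\bar v$, so they pairwise span convex even cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
A subgroup of $G$ with bounded orbits is finite, and the orbit map is a quasi-isometry. By Theorem~\ref{thm:VC} and Proposition~\ref{prop:Rank}, it remains to bound the orders of the finite subgroups of $G$.

By \cite[Theorems~1 and~3]{CGK}, $X$ is the one-skeleton of a canonical contractible complex whose cells are products of simplices and cells of simplicial oriented matroids. In a cell, any two edges at a vertex lie in a $3$-cycle or a convex even cycle of that cell. So the edges of a cell at one vertex determine its edges at the neighbouring vertices, hence the whole cell. Therefore $G$ acts on this complex with finitely many orbits of cells and with finite cell-stabilisers. By Smith theory, every finite $p$-subgroup of $G$ stabilises a cell. So the order of any finite subgroup divides the least common multiple of the orders of the cell-stabilisers.
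\end{proof}

\section{A local-to-global characterisation}\label{section:LTG}

\subsection{Polygonal graphs and the cube condition}

\begin{definition}\label{def:Polygonal}
A \emph{polygonal graph} is a graph $X$ with no induced $K_4^-$, so that each edge lies in a unique clique, together with a set $\mathcal P$ of embedded even cycles, the \emph{polygons}, such that:
\begin{itemize}
\item[(P1)] two consecutive edges lie in at most one polygon, and in none if they lie in a common clique;
\item[(P2)] a polygon with an edge in a $3$-cycle is a square, and it lies in a subgraph $Q\times Q'$ whose fibres are cliques of $X$ and in which every product of two edges is a polygon.
\end{itemize}
\end{definition}

For a bipartite graph, the only requirement is that two consecutive edges lie in at most one polygon. We write paths as words in oriented edges, and backtracks are allowed. We write $p\equiv q$ if $p$ and $q$ are related by a sequence of flips across polygons.

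Let $a,b$ be oriented edges with the same origin $v$. If they are distinct and lie in a polygon, we denote the two halves of this polygon issued from $v$ by $a\,\theta(a,b)$ and $b\,\theta(b,a)$. We let $\theta(a,a)$ be the empty path. In the remaining cases, $\theta(a,b)$ is undefined.

We extend $\theta$ to paths $p,q$ with the same origin by \emph{reversing} \cite[Section~II.4]{Garside}. Start from the formal word $p^{-1}q$, and repeatedly replace a subword $a^{-1}b$ by $\theta(a,b)\theta(b,a)^{-1}$. If this leads to a word $q'(p')^{-1}$, where $p',q'$ are paths, we set $\theta(p,q)=q'$ and $\theta(q,p)=p'$. In that case $p\,\theta(p,q)\equiv q\,\theta(q,p)$. The result does not depend on the order of the steps. It is undefined if the process never ends, or if it gets \emph{stuck}, meaning that it produces a subword $a^{-1}b$ with $\theta(a,b)$ undefined.

\begin{definition}\label{def:Cube}
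The \emph{cube condition} holds if, for any three distinct edges $a,b,c$ with the same origin, the paths
\[\theta\big(\theta(a,b),\theta(a,c)\big)\quad\text{and}\quad\theta\big(\theta(b,a),\theta(b,c)\big)\]
are either both undefined, or both defined and $\equiv$-equivalent.
\end{definition}

\subsection{Mediangle graphs satisfy the cube condition}

In this subsection, $X$ is mediangle and $\mathcal P$ is its set of convex even cycles. By the definition and (M3), $(X,\mathcal P)$ is a polygonal graph.

\begin{lemma}\label{lem:Direction}
Let $p,q$ be two paths with the same origin $v$, and let $z$ be a vertex.
\begin{itemize}
\item[(i)] If $p,q$ point towards $z$, then $\theta(p,q)$ is defined and points towards $z$.
\item[(ii)] If $p,q$ point away from $z$ and $\theta(p,q)$ is defined, then it points away from $z$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we argue by induction on $d(v,z)$. We may assume that $p=ap'$ and $q=bq'$ are non-empty. By the cycle condition, $\theta(a,b)$ and $\theta(b,a)$ are defined and point towards $z$. It remains to reverse $p'$ against $\theta(a,b)$, then $\theta(b,a)$ against $q'$, and finally the two resulting paths issued from the endpoint of $\theta(a,b)$. Each of these three reversings starts closer to $z$ than $v$, so the induction applies.

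For (ii), it suffices to consider one step. Let $a,b$ be edges issued from a vertex $u$ that point away from $z$ and span a polygon. If this polygon has length $>4$, it is gated, and the projection of $z$ is the only local minimum on it of the distance to $z$. So this projection is $u$. If the polygon is a square, then each half crosses exactly the hyperplanes of $a$ and $b$, and by (M1) neither separates $z$ from $u$. In both cases, the two halves issued from $u$ point away from $z$.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem~\ref{thm:LTG}]
Simple connectivity follows from (M2). Let $a,b,c$ be distinct edges issued from $v$, and assume that $r=\theta(\theta(a,b),\theta(a,c))$ is defined, with endpoint $z$. By Lemma~\ref{lem:Direction}(ii), the path $a\,\theta(a,b)\,r$ points away from $v$, so it is a geodesic. It is equivalent to a path starting with $b$ and to a path starting with $c$. Hence $a,b,c$ all point towards $z$.

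By Lemma~\ref{lem:Direction}(i), $r'=\theta(\theta(b,a),\theta(b,c))$ is defined and its endpoint $z'$ lies in $I(v,z)$. By symmetry, $z\in I(v,z')$, so $z=z'$. Thus $r$ and $r'$ are geodesics with the same endpoints, and $r\equiv r'$ by (M2).
\end{proof}

\subsection{From the cube condition to mediangle graphs}

Now let $(X,\mathcal P)$ be a polygonal graph satisfying the cube condition. The paths modulo $\equiv$ form a category, presented by the relations $a\,\theta(a,b)=b\,\theta(b,a)$. These relations preserve length, and there is at most one of them for each pair $\{a,b\}$. For such a presentation, Dehornoy's theorem \cite[Proposition~II.4.16]{Garside} says that the cube condition has two consequences. The category is left-cancellative. Moreover, two paths $p,q$ have a common right-multiple if and only if $\theta(p,q)$ is defined, and then $p\,\theta(p,q)$ is their least common right-multiple.

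Reading paths backwards preserves $\equiv$. We therefore obtain:
\begin{itemize}
\item[(D1)] if $fw\equiv f'w$, then $f\equiv f'$;
\item[(D2)] if $fa\equiv f'b$ for distinct edges $a,b$, then $a,b$ lie in a polygon. If $Ua$ and $Vb$ are its two halves with last edges $a$ and $b$, then $f\equiv gU$ and $f'\equiv gV$ for some path $g$.
\end{itemize}

A path $f$ \emph{ends in} a clique $Q$ if $f\equiv f'e$ for some edge $e$ of $Q$. By (P1), (D1) and (D2), the edge $e$ and the class of $f'$ are then unique. A path is \emph{reduced} if no equivalent path has two consecutive edges in a common clique. In particular, a reduced path has no backtrack. Geodesics are reduced, and our goal is the converse.

The \emph{face} of a polygon of length $2m$ is the product given by (P2) if the polygon has an edge in a $3$-cycle, and the polygon itself otherwise. A face $F$ is a union of cliques of $X$, and each of its vertices lies in exactly two of them. Call a path in $F$ \emph{alternating} if consecutive edges lie in distinct cliques. The geodesics of $F$ are its alternating paths of length at most $m$. Those of length $m$ are halves of polygons of $F$, and longer alternating paths are not reduced. A path $g$ with endpoint in $F$ is \emph{$F$-minimal} if it ends in no clique of $F$.

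\begin{lemma}\label{lem:Face}
Let $g$ be $F$-minimal, and let $w$ be an alternating path in $F$ of length less than $m$, issued from the endpoint of $g$. If $gw$ ends in a clique of $F$, then this clique contains the last edge of $w$.
\end{lemma}

\begin{proof}
The path $w$ is non-empty by minimality. Suppose that $gw$ ends in the other clique of $F$ at its endpoint. By (D2), $gw\equiv g'\Delta$, where $\Delta$ is a half of a polygon of $F$ with the same last edge as $w$. Then $w$ is a proper terminal segment of $\Delta$, since $F$ is a cycle if $m>2$ and $w$ is a single edge if $m=2$. Cancelling $w$ contradicts the minimality of $g$.
\end{proof}

\begin{lemma}\label{lem:Exchange}
Let $f$ be reduced and let $e$ be an edge issued from its endpoint. If $f$ does not end in the clique of $e$, then $fe$ is reduced.
\end{lemma}

\begin{proof}
We argue by induction on the length of $f$. If $fe$ is not reduced, then $fe\equiv hb$, where $b$ is an edge and where $h$ either is not reduced or ends in the clique of $b$. By (D1), $b\neq e$. By (D2), $f\equiv gU$ and $h\equiv gV$, where $Ue$ and $Vb$ are the halves of a polygon. Let $F$ be its face.

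The path $g$ is reduced, and it does not end in the clique of the first edge of $U$, because $f$ is reduced. Suppose that $g\equiv g'c$ with $c$ in the other clique of $F$ at the endpoint of $g$. Then $cU$ is a half of a polygon of $F$. Flipping it shows that $f$ ends in the clique of $e$, which is excluded. So $g$ is $F$-minimal.

Append the edges of $V$ to $g$ one at a time. By Lemma~\ref{lem:Face} and the induction hypothesis, $gV$ is reduced and does not end in the clique of $b$. This contradicts the choice of $h$.
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(i) in Theorem~\ref{thm:LTG}]
Fix a vertex $o$. We construct a graph $\widetilde X$ whose vertices are the classes of reduced paths issued from $o$. Let $Q$ be a clique, and let $g$ be a reduced path from $o$ to a vertex $v\in Q$ that does not end in $Q$. By Lemma~\ref{lem:Exchange}, the paths $ge$, where $e$ ranges over the edges of $Q$ issued from $v$, are reduced. Together with $g$, they give a set of vertices of $\widetilde X$ that the endpoint map sends bijectively onto $Q$. We declare this set to span a complete subgraph.

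A reduced class with endpoint in $Q$ belongs to exactly one such lift of $Q$. So $\widetilde X\to X$ is a covering of graphs to which all $3$-cycles lift. The graph $\widetilde X$ is connected, by induction on the length of paths.

Polygons lift too. Let $f$ be reduced with endpoint in a face $F$. Removing terminal edges in $F$ for as long as possible, we write $f\equiv gw$, where $g$ is $F$-minimal and $w$ lies in $F$. As $f$ is reduced, $w$ is a geodesic of $F$. Let $w'$ range over the geodesics of $F$ issued from the endpoint of $g$. By Lemmas~\ref{lem:Face} and~\ref{lem:Exchange}, $gw'$ is reduced, and its class depends only on the endpoint of $w'$. If $w'$ leads to the nearest vertex of a clique $Q$ of $F$, then $gw'$ does not end in $Q$, by Lemma~\ref{lem:Face}. So the classes $gw'$ form a lift of $F$ containing $f$.

By simple connectivity, $\widetilde X\to X$ is an isomorphism. Hence any two reduced paths with the same endpoints are equivalent, and in particular reduced paths are geodesics. We can now check the axioms.

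By construction of $\widetilde X$, each clique has a unique vertex nearest to $o$. This gives the triangle condition. By (P1), a subpath of a polygon $P$ of at most half its length can only be flipped across $P$. So it is reduced, and every geodesic with the same endpoints lies in $P$. Thus polygons are convex. Two geodesics from $o$ to a vertex are equivalent, so (D2) gives the cycle condition, with a polygon as the cycle. Applied to two opposite vertices of a convex even cycle $C$, this produces a polygon contained in $C$, so $C\in\mathcal P$. Finally, the intersection of two convex cycles is connected. If it contains two edges, then it contains two consecutive edges, and the cycles coincide by (P1).
\end{proof}

\section{Applications}\label{section:Examples}

We apply Theorem~\ref{thm:LTG} to two Cayley graphs, taking as polygons the cycles labelled by the relators. The relators have even length, so the graphs are bipartite, and simple connectivity is automatic. We denote an oriented edge by its label, so inverses now denote inverses of generators. A \emph{corner} is a pair of letters labelling two edges of a polygon issued from the same vertex. Thus a cyclic subword $xy$ of a relator gives the corner $\{x^{-1},y\}$.

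If an oriented edge $e$ lies in a polygon, the \emph{continuation} of $e$ in this polygon is the rest of the half that starts with $e$. By (P1), the continuations of $e$ in distinct polygons start with distinct letters. In both examples we verify the following property.
\begin{itemize}
\item[(S)] Reversing any two distinct continuations of an edge gets stuck.
\end{itemize}
It makes all the paths in Definition~\ref{def:Cube} undefined, so the graph is mediangle.

Property (S) also determines the cells. Consider a gated subgraph whose hyperplanes pairwise cross. These are the cells proposed in \cite{Gen22}, and they include those of \cite{CGK}. Any two edges at a vertex of such a subgraph point towards a common vertex, so they span a polygon of the subgraph. Hence reversing never gets stuck inside it. By (S), it has no vertex of degree three or more, so it is a vertex, an edge or a polygon.

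\subsection{A complex with no invariant CAT(0) metric}

\begin{proof}[Proof of Theorem~\ref{thm:Examples}(i)]
Let $G=\langle a,b,c\mid a^4,\ c^4,\ (cb)^3,\ aba^{-1}bc^{-1}b\rangle$. The morphism to $\Z/12\times\Z/4$ given by $a\mapsto(0,1)$, $b\mapsto(1,0)$, $c\mapsto(3,0)$ shows that the six letters are distinct in $G$ and that the relators label embedded cycles. The corners are as follows.
\[\begin{array}{ll}
a^4,\ c^4: & \{a,a^{-1}\},\ \{c,c^{-1}\};\\
(cb)^3: & \{c^{-1},b\},\ \{c,b^{-1}\};\\
aba^{-1}bc^{-1}b: & \{a^{-1},b\},\ \{a^{-1},b^{-1}\},\ \{a,b\},\ \{c^{-1},b^{-1}\},\ \{c,b\},\ \{a,b^{-1}\}.
\end{array}\]
They are pairwise distinct, so (P1) holds. Write $\Sigma=\{a^{\pm1},c^{\pm1}\}$. Every letter of $\Sigma$ forms a corner with $b$ and with $b^{-1}$, and two letters of $\Sigma$ form a corner only if they are mutually inverse.

The letter $b$ occurs in the cyclic subwords $cbc$, $aba^{-1}$, $a^{-1}bc^{-1}$ and $c^{-1}ba$. In no two of them are the first letters mutually inverse and the last letters mutually inverse. Hence:
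\begin{itemize}
\item[$(\dagger)$] if two distinct hexagons share a $b$-edge, then their other edges span a polygon at no more than one end of this edge.
\end{itemize}
We check (S). Below, $u,u',u_i$ denote letters of $\{b^{\pm1}\}$.

Consider first an edge labelled by $s\in\Sigma$. Its continuations in two hexagons start with $b$ and $b^{-1}$, which do not form a corner. Its continuations in the square and in a hexagon $H$ are $s$ and $us'$, for some $s'\in\Sigma$. The edges $s,u$ span a hexagon $H'$. Now $H$ and $H'$ share the edge $u$, and their other edges at its origin span the square. By $(\dagger)$, the reversing gets stuck at the other end of $u$.

Consider next an edge labelled by $b^{\pm1}$, with two continuations $su$ and $s'u'$. The reversing gets stuck at once unless $s'=s^{-1}$. In that case it attaches a square, and then a hexagon along each of the two remaining sides of this square. At the far vertex of the square, we must then reverse two paths $u_1s_1$ and $u_2s_2$ lying in these two hexagons. If $u_1\neq u_2$, we are stuck. If $u_1=u_2$, the two hexagons share this edge, and we are stuck at its other end by $(\dagger)$. This proves (S).

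Now consider a metric as in the statement, invariant under a finite-index subgroup $G'$. For each of the ten corners, take the average of its angle over the finitely many $G'$-orbits of vertices. The angle sum of a convex Euclidean or hyperbolic $n$-gon is at most $(n-2)\pi$. So each of the two square corners has average at most $\pi/2$. The averages of the two corners of $(cb)^3$ add up to at most $4\pi/3$, and those of the six remaining corners to at most $4\pi$.

The link of a vertex contains the four triangles $\{s,s^{-1},u\}$ with $s\in\{a,c\}$ and $u\in\{b^{\pm1}\}$. They use each square corner twice and each hexagon corner once. So their total length is on average at most
\[2\pi+\frac{4\pi}{3}+4\pi<4\cdot2\pi.\]
Some link therefore contains an embedded loop of length less than $2\pi$. By the link condition for two-dimensional complexes \cite[Chapter~II.5]{BrH}, the metric is not CAT(0).
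\end{proof}

\subsection{Failure of the parallel wall theorem}

A \emph{Wang tile} is a unit square with coloured sides. In a tiling of the square grid, adjacent tiles must give the same colour to their common side. A set of Wang tiles is \emph{four-way deterministic} if each tile is determined by the colours of any two adjacent sides.

\begin{thm}[\cite{Lukkarila}; see also \cite{LO}]\label{thm:Diagonal}
There exist a finite four-way deterministic tile set $T$, a subset $T_0\subset T$, and a tiling of the plane by $T$ in which the tile on $[i,i+1]\times[j,j+1]$ belongs to $T_0$ if and only if $i=j$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:Examples}(ii)]
Fix such a tiling, and orient the grid rightwards and upwards. Label each edge of the grid by the pair formed by its colour and the colour of its mirror image in the main diagonal. We regard horizontal and vertical labels as two disjoint finite alphabets.

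The labels of two adjacent sides of a unit square determine the tiles on this square and on its mirror image. So they determine all four labels, and also whether the square is diagonal. For a tile $t$ occurring on the diagonal, let $x_t$ and $y_t$ be its bottom and right labels. Each of them records the colours of two adjacent sides of $t$, so the maps $t\mapsto x_t$ and $t\mapsto y_t$ are injective.

Let $A$ be the group generated by the labels, with the relations read around the unit squares with $i>j$. The link of its presentation complex is a simplicial bipartite graph, so its Cayley complex is a CAT(0) square complex. Set
\[G=\langle A,\ d,\ p_t,\ q_t\mid x_ty_t\,d=d\,p_tq_t\rangle,\]
where $t$ ranges over the diagonal tiles. Eliminating the $q_t$ shows that $G$ is the free product of $A$ with the free group on $d$ and the $p_t$. Hence the letters are distinct in $G$ and the relators label embedded cycles. The corners of the hexagon of $t$ are
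\[\{x_t,d\},\quad\{x_t^{-1},y_t\},\quad\{y_t^{-1},d\},\quad\{d^{-1},q_t^{-1}\},\quad\{p_t^{-1},q_t\},\quad\{d^{-1},p_t\}.\]
By the previous paragraph, (P1) holds.

We check (S) according to the label of the edge. Note that two horizontal letters never form a corner, and neither do two vertical letters.
\begin{itemize}
\item An edge labelled by $p_t^{\pm1}$ or $q_t^{\pm1}$ has only one continuation.
\item The continuations of $d$ start with letters $p_t$ or $q_t^{-1}$, and no two of these form a corner.
\item The continuations of $d^{-1}$ are the words $x_ty_t$ and $y_t^{-1}x_t^{-1}$. Two words of the same kind get stuck at once. For $x_ty_t$ and $y_s^{-1}x_s^{-1}$, the first step can only attach a square. Then $y_t$ must be reversed against the inverse of a vertical letter, and we are stuck.
\item If $x$ is a horizontal generator, all its continuations start with vertical letters. If $y$ is a vertical generator, all the continuations of $y^{-1}$ start with horizontal letters.
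\item The continuations of $x^{-1}$ are vertical letters and possibly one word $dp_t$. A vertical letter forming a corner with $d$ is some $y_s^{-1}$. Then $\theta(d,y_s^{-1})=q_s^{-1}p_s^{-1}$ must be reversed against $p_t$, and we are stuck.
\item The continuations of $y$ are horizontal letters and possibly one word $dq_t^{-1}$. A horizontal letter forming a corner with $d$ is some $x_s$. Then $\theta(d,x_s)=p_sq_s$ must be reversed against $q_t^{-1}$, and we are stuck.
\end{itemize}
So the Cayley graph of $G$ is mediangle.

Let $F\leq G$ be generated by the elements $x_ty_t$. The hyperplane $J$ containing the edge $[1,d]$ consists of the edges $[f,fd]$ with $f\in F$. Let $h_n$ be the word labelling the segment from $(0,0)$ to $(n,0)$, and $v_n$ the word labelling the segment from $(n,0)$ to $(n,n)$. By the relations of $A$, the element $h_nv_n$ is a product of $n$ elements $x_ty_t$.

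We use two morphisms $\chi,\psi:G\to\Z$, both vanishing on $d$. The morphism $\chi$ sends all the other generators to $1$. The morphism $\psi$ sends the horizontal generators and the $p_t$ to $1$, and the vertical generators and the $q_t$ to $-1$. Using $\chi$, we see that every word $h_mv_n$ is geodesic.

In particular, the vertex $h_n$ lies on a geodesic between two elements of $F$. As sectors are convex, no hyperplane separates $h_n$ from $J$. But $\psi(h_n)=n$, while $\psi$ vanishes on $F\cup Fd$. So $h_n$ lies at distance at least $n$ from $J$.

Finally, consider the path labelled by $d^{-1}h_mv_nd$ and issued from the vertex $d$. A hyperplane containing a $d$-edge contains only $d$-edges. So, by (M1), this path fails to be a geodesic exactly when its last edge lies in $J$, that is, when $h_mv_n\in F$. This happens if $m=n$, and $\psi$ shows that it does not happen otherwise. The words $d^{-1}h_m$ therefore have pairwise distinct sets of geodesic continuations. By the Myhill--Nerode theorem, the language of geodesics is not regular.
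\end{proof}

\section{Concluding remarks and open questions}\label{section:Conclusion}

\paragraph{Rank rigidity.} Alongside the Tits alternative, \cite{Gen22} asks for an analogue of the rank rigidity theorem of Caprace and Sageev \cite{CS}. We have not proved one. Our free subgroups come from splittings, and the argument gives no control on contracting elements.

\begin{question}
Let $G$ act geometrically on a mediangle graph that is not quasi-isometric to a product of two unbounded graphs. If $G$ is infinite, must it contain a Morse element?
\end{question}

\paragraph{The dual cube complex.} In the graph of Theorem~\ref{thm:Examples}(ii), the infinitely many hyperplanes $h_n^{-1}J$ are all adjacent to the vertex $1$ in the dual cube complex. So the local finiteness proved in \cite{NR} for Coxeter groups fails for cocompact mediangle graphs. We do not know whether finite-dimensionality fails as well. Theorem~\ref{thm:VC} makes Theorem~\ref{thm:Main} independent of the answer.

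\paragraph{CAT(0) groups.} Theorem~\ref{thm:Examples}(i) concerns the cell complex of the graph. It does not prevent the group from acting geometrically on another CAT(0) space.

\begin{question}
Is every group acting geometrically on a mediangle graph a CAT(0) group?
\end{question}

\addcontentsline{toc}{section}{References}
{\footnotesize
\begin{thebibliography}{BLS+99}

\bibitem[BH93]{BH} B. Brink and R. Howlett. A finiteness property and an automatic structure for Coxeter groups. \emph{Math. Ann.} 296, 1993.

\bibitem[BH99]{BrH} M. Bridson and A. Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[BLS+99]{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White, and G. Ziegler. \emph{Oriented matroids}. Second edition, Cambridge University Press, 1999.

\bibitem[CGK25]{CGK} V. Chepoi, A. Genevois, and K. Knauer. Cell structure of mediangle graphs. arXiv:2505.23293.

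\bibitem[CKP22]{CKP} V. Chepoi, K. Knauer, and M. Philibert. Ample completions of oriented matroids and complexes of uniform oriented matroids. \emph{SIAM J. Discrete Math.} 36, 2022.

\bibitem[CN05]{CN} I. Chatterji and G. Niblo. From wall spaces to CAT(0) cube complexes. \emph{Internat. J. Algebra Comput.} 15, 2005.

\bibitem[CR05]{CR} I. Chatterji and K. Ruane. Some geometric groups with rapid decay. \emph{Geom. Funct. Anal.} 15, 2005.

\bibitem[CS11]{CS} P.-E. Caprace and M. Sageev. Rank rigidity for CAT(0) cube complexes. \emph{Geom. Funct. Anal.} 21, 2011.

\bibitem[DDG+15]{Garside} P. Dehornoy, F. Digne, E. Godelle, D. Krammer, and J. Michel. \emph{Foundations of Garside theory}. European Mathematical Society, 2015.

\bibitem[DHT26]{DHT} F. Dos Santos, C. Hohlweg, and A. Trufanov. Weak order on groups generated by involutions. arXiv:2604.18822.

\bibitem[DS00]{DS} M. Dunwoody and E. Swenson. The algebraic torus theorem. \emph{Invent. Math.} 140, 2000.

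\bibitem[Fen03]{Fendler} G. Fendler. Simplicity of the reduced $C^*$-algebras of certain Coxeter groups. \emph{Illinois J. Math.} 47, 2003.

\bibitem[Gen22]{Gen22} A. Genevois. Rotation groups, mediangle graphs, and periagroups: a unified point of view on Coxeter groups and graph products of groups. arXiv:2212.06421.

\bibitem[Gen24]{Gen24} A. Genevois. Rotation groups virtually embed into right-angled rotation groups. arXiv:2404.15652.

\bibitem[Hag23]{Haglund} F. Haglund. Isometries of CAT(0) cube complexes are semi-simple. \emph{Ann. Math. Qu\'e.} 47, 2023.

\bibitem[How26]{Howarth} M. Howarth. Dyer groups have the falsification by fellow-traveller property. arXiv:2602.18220.

\bibitem[KP99]{KP} J. Kari and P. Papasoglu. Deterministic aperiodic tile sets. \emph{Geom. Funct. Anal.} 9, 1999.

\bibitem[KT26]{KT} C. Kristof-Tessier. CAT(0) Coxeter cell complexes, bipodality and the parallel wall property. arXiv:2611.17473.

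\bibitem[LO12]{LO} B. Le Gloannec and N. Ollinger. Substitutions and strongly deterministic tilesets. In \emph{How the world computes}, Lecture Notes in Comput. Sci. 7318, Springer, 2012.

\bibitem[Luk09]{Lukkarila} V. Lukkarila. The 4-way deterministic tiling problem is undecidable. \emph{Theoret. Comput. Sci.} 410, 2009.

\bibitem[Nic04]{Nica} B. Nica. Cubulating spaces with walls. \emph{Algebr. Geom. Topol.} 4, 2004.

\bibitem[NR98]{NRoller} G. Niblo and M. Roller. Groups acting on cubes and Kazhdan's property (T). \emph{Proc. Amer. Math. Soc.} 126, 1998.

\bibitem[NR03]{NR} G. Niblo and L. Reeves. Coxeter groups act on CAT(0) cube complexes. \emph{J. Group Theory} 6, 2003.

\bibitem[NV02]{NV} G. Noskov and E. Vinberg. Strong Tits alternative for subgroups of Coxeter groups. \emph{J. Lie Theory} 12, 2002.

\bibitem[Sap15]{Sapir} M. Sapir. The rapid decay property and centroids in groups. \emph{J. Topol. Anal.} 7, 2015.

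\bibitem[Sau72]{Sauer} N. Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13, 1972.

\bibitem[SW05]{SW} M. Sageev and D. Wise. The Tits alternative for CAT(0) cubical complexes. \emph{Bull. London Math. Soc.} 37, 2005.

\bibitem[Tit69]{Tits} J. Tits. Le probl\`eme des mots dans les groupes de Coxeter. In \emph{Symposia Mathematica, Vol.~1}, Academic Press, 1969.

\end{thebibliography}}

\end{document}
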